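# Dark photon search at a radiation zero of the QED processes $\gamma+\ell_i\to\ell_j^+\ell_j^-+\ell_i$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for a promptly decaying dark photon $A'$ are usually taken to be limited by an irreducible background, in which a virtual photon replaces the $A'$. The existing estimates for $\gamma+\ell_i\to\ell_j^+\ell_j^-+\ell_i$, $i\ne j$, saturate this limit. We show that it can be exceeded: on a surface in phase space the Borsellino amplitude cancels the Compton-type one, while the resonance survives. We obtain the amplitudes for arbitrary lepton masses and give explicit selections whose lowest-order signal-to-background ratio is more than 100 times the supposed maximum. For $10^4$ events, two standard deviations and a 1 MeV bin, the sensitivity to the mixing parameter $\epsilon^2$ becomes $1.2\times10^{-9}$ to $6\times10^{-10}$ for $520\le M_{A'}\le980$ MeV, in place of $10^{-7}$ to $6\times10^{-8}$. For $30\le M_{A'}\le400$ MeV it is $1.0\times10^{-8}$ to $1.5\times10^{-9}$. These selections require a much larger luminosity. At equal luminosity and with statistical errors only, the gain is smaller: in the examples given, the zero nearly doubles the effective luminosity at leading logarithmic order.

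## I. Introduction

A massive vector boson that mixes kinetically with the photon [1] is one of the simplest possible links between ordinary and dark matter. This dark photon (DP) couples to the electromagnetic current with strength $\epsilon e$ and would appear as a narrow dilepton peak. Such peaks have been sought in $e^+e^-$ annihilation [2, 3], pion decay [4], proton collisions [5] and electron scattering on nuclei [6]. A recent review is Ref. [7].

Bjorken, Essig, Schuster and Toro [8] showed that, in a mass bin $\delta m$, the ratio of DP production to the same process with a virtual photon is

$$
\mathcal S_0=\frac{3\pi\epsilon^2}{2\alpha N_f}\,\frac{M_{A'}}{\delta m},\tag{1}
$$

where $N_f$ is the effective number of decay channels. They presented Eq. (1) as the largest signal-to-background ratio attainable from kinematics alone. The virtual-photon background is still treated as irreducible [7].

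Gakh, Konchatnij, Merenkov and Tomasi-Gustafsson [9], extending a study of triplet production [10], proposed the reactions

$$
\gamma(k)+\ell_i^-(p)\to\ell_j^+(p_3)+\ell_j^-(p_1)+\ell_i^-(p_2),\qquad i\neq j. \tag{2}
$$

They suppress the Borsellino diagrams by a cut on the recoil lepton and nearly reach the ratio (1). A later proposal for $\gamma e$ collisions uses missing energy and laser photons [11]. For $ep$ scattering, Freytsis, Ovanesyan and Thaler [12] found numerically that weighting events with the full matrix element improves the reach.

Our starting point comes from another subject. For massless fermions, the squared amplitude with four fermions and one photon is proportional to a classical radiation factor [13]. Heyssler and Stirling [14] found that this factor has zeros for planar configurations in $eq\to eq\gamma$, and similar zeros occur in QCD [15]. Capdevilla, Harnik and Martin [16] used the radiation zero of $W\gamma$ production to improve searches for heavy resonances. To our knowledge, planar zeros have not been applied to the DP.

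In this work we show that the process (2) has such a zero and that the DP signal does not share it, so that Eq. (1) is not an upper bound. Lepton masses fill in the zero and must be kept exactly. We bound their effect and show that beam polarization suppresses it for muon pairs.

Section II gives the kinematics and the QED cross section. Section III derives the sensitivity, first at a fixed number of events and then at fixed luminosity. Section IV concludes. The amplitudes are derived in the Appendix.

## II. Formalism

The QED amplitude is $\mathcal M_c+\mathcal M_b$. In the two Compton-type diagrams, $\mathcal M_c$, the photon is absorbed on the line $\ell_i$, of mass $M$. In the two Borsellino diagrams, $\mathcal M_b$, it is absorbed on the line $\ell_j$, of mass $m$. Only $\mathcal M_c$ contains a timelike propagator, so only $\mathcal M_c$ resonates. We work at the lowest order, as in Refs. [8, 9].

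### A. Kinematics

Let $q=p_1+p_3$, $s_1=q^2$, $\tau=-(p-p_2)^2$, $s=(k+p)^2$ and $\bar s=s-M^2$. Since $2kq=s_1+\tau$, the variables

$$
x_1=\frac{s_1}{\bar s},\quad y=\frac{\tau}{s_1},\quad x=\frac{kq}{kp},\quad w=\frac{\tau}{s_1+\tau},\quad \bar w=1-w
$$

satisfy $x=x_1(1+y)$. The variable used for the cut in Ref. [9] is $u=(k-p_2)^2=M^2-(1-x)\bar s$.

Take the rest frame of the pair, with the photon moving along the negative third axis. The momenta $p$ and $p_2$ then have the same transverse part $\mathbf p_\perp$, which we direct along the first axis. The transverse part of $p_1$ is $\mathbf l$, with azimuth $\phi$. Define $E_i^2=\mathbf p_\perp^2+M^2$, $E_j^2=\mathbf l^2+m^2$ and

$$
c_i=\frac{k(p+p_2)}{kq}=\frac2x-1,\qquad c_j=\frac{k(p_3-p_1)}{kq}=v\cos\theta .
$$

Here $v=\sqrt{1-4m^2/s_1}$, and $\theta$ is the angle between $\ell_j^-$ and the photon. The mass-shell conditions give

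$$
h_i\equiv c_i^2-1=\frac{4(1-x)}{x^2}=\frac{4E_i^2}{\tau},\qquad h_j\equiv1-c_j^2=\frac{4E_j^2}{s_1}.
$$

The masses enter the amplitudes through

$$
\mu_i^2=\frac{M^2}{E_i^2}=\frac{4M^2}{\tau h_i}=\frac{2M^2}{w\bar s(c_i-1)},\qquad \mu_j^2=\frac{m^2}{E_j^2}=\frac{4m^2}{s_1h_j}.\tag{3}
$$

The physical region is $x_1<x<1$, $\mu_i\le1$, $\mu_j\le1$. We also need

$$
a=\sqrt{1-\mu_i^2},\quad b=\sqrt{1-\mu_j^2}\,e^{i\phi},\quad
r=\frac{s_1E_i}{\tau E_j}=\sqrt{\frac{h_i}{yh_j}},\quad g=\frac{8E_iE_j}{s_1+\tau}=2\sqrt{w\bar wh_ih_j}.
$$

Events will be selected with the complex variable

$$
\zeta=1+\frac{rb}{a}.\tag{4}
$$

Its modulus is Lorentz invariant:

$$
|\zeta|^2=\left(\frac{p}{kp}-\frac{p_2}{kp_2}-\frac{p_1}{kp_1}+\frac{p_3}{kp_3}\right)^{2}\Big/\left(\frac{p}{kp}-\frac{p_2}{kp_2}\right)^{2}.\tag{5}
$$

Indeed, both vectors are orthogonal to $k$, so only their transverse parts contribute. The lines $i$ and $j$ give $-\tau\mathbf p_\perp/(E_i^2\,kq)$ and $-s_1\mathbf l/(E_j^2\,kq)$, respectively.

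### B. Calculation of the QED cross section

Let $\lambda=+1$ denote parallel spins of the initial photon and lepton (opposite helicities), and $\lambda=-1$ antiparallel spins. The Appendix shows that $\mathcal M_c$ and $\mathcal M_b$ equal $C$ and $rB$ times a common factor. The amplitudes $C$ and $B$ are listed in Table I, where $\lambda'=\pm1$ and

$$
U=(c_i-\lambda)(c_j+\lambda'),\qquad U'=(c_i+\lambda)(c_j-\lambda').
$$

**Table I.** Nonvanishing amplitudes for arbitrary masses. The last column follows from $a^2=1-\mu_i^2$, $bb^*=1-\mu_j^2$ and $w+\bar w=1$.

| Row | Line $i$ | Line $j$ | $C$ | $B$ | $R\equiv aB-bC$ |
|---|---|---|---|---|---|
| 1 | $\lambda\to\lambda$ | $(\lambda',\lambda')$ | $Uwa^2b^*-U'(1-wa^2)b+ga$ | $Ua(1-\bar wbb^*)-U'\bar wab^2+gb$ | $Ua^2\mu_j^2+U'b^2\mu_i^2$ |
| 2 | $-\to+$ | $(\lambda',\lambda')$ | $2\mu_i(c_j+\lambda')wab^*$ | $2\mu_i(c_j+\lambda')(1-\bar wbb^*)$ | $2\mu_i(c_j+\lambda')a\mu_j^2$ |
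| 3 | $+\to-$ | $(\lambda',\lambda')$ | $-2\mu_i(c_j-\lambda')wab$ | $2\mu_i(c_j-\lambda')\bar wb^2$ | $2\mu_i(c_j-\lambda')ab^2$ |
| 4 | $\lambda\to\lambda$ | $(+,-)$ | $-2\mu_j(c_i+\lambda)(1-wa^2)$ | $-2\mu_j(c_i+\lambda)\bar wab$ | $2\mu_j(c_i+\lambda)b\mu_i^2$ |
| 5 | $\lambda\to\lambda$ | $(-,+)$ | $-2\mu_j(c_i-\lambda)wa^2$ | $2\mu_j(c_i-\lambda)\bar wab$ | $2\mu_j(c_i-\lambda)a^2b$ |
| 6 | $\lambda\to-\lambda$ | $(\lambda,-\lambda)$ | $-4\mu_i\mu_jwa$ | $4\mu_i\mu_j\bar wb$ | $4\mu_i\mu_jab$ |

The full amplitude therefore obeys the exact identity

$$
C+rB=\zeta\,C+\frac ra\,R ,\tag{6}
$$

and every component of $R$ vanishes with the lepton masses.

Let $\|X\|_\lambda^2$ be the sum of $|X|^2$ over final spins. Let $f_\pm$ be the fractions of collisions with $\lambda=\pm1$, and put $\|X\|^2=\frac12\sum_\lambda f_\lambda\|X\|_\lambda^2$. The three-body phase space is $(\pi/16)\,ds_1\,dx\,dc_j\,d\phi$, which gives

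$$
\frac{d\sigma_Q}{ds_1}=\frac{2\alpha^3}{3\bar s s_1}\int d\hat\sigma_Q,\qquad
d\hat\sigma_Q=\frac{3}{8\pi h_i}\,\|C+rB\|^2\,dx\,dc_j\,d\phi .\tag{7}
$$

The Compton-type part $d\hat\sigma_c$ is obtained by dropping $rB$.

As a check, we integrate the unpolarized $\|C\|^2$ over the angles. With $z=1-x$ and $\kappa=M^2/\bar s$,

$$
\frac{d\hat\sigma_c}{dx}=v\Big(1+\frac{2m^2}{s_1}\Big)\left[\frac{1+z^2-2(x_1+2\kappa)(x-x_1)}{z}+\frac{2\kappa(x_1+2\kappa)x^2}{z^2}\right].\tag{8}
$$

For $x_1\to0$ and $m=0$, Eqs. (7) and (8) give the Klein–Nishina distribution times $\alpha/(3\pi s_1)$. For all masses they agree with $\partial F_c/\partial u$ in the Appendix of Ref. [9], except that the expression printed there is smaller by an overall factor $2\pi$. This factor cancels in the ratios used below.

For massless leptons and unpolarized beams only row 1 survives, and

$$
\|C\|^2=F\equiv c_i^2+c_j^2+d^2+(d\,c_ic_j+g\cos\phi)^2,\qquad \|C+rB\|^2=|\zeta|^2F,\tag{9}
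$$

with $d=w-\bar w$. This is the known factorization [13]. At $\zeta=0$ the QED cross section vanishes, as in Ref. [14], while $F\ge1$.

## III. Analysis of the dark photon signal

The DP multiplies $\mathcal M_c$ by $1+\chi$, where

$$
\chi=\frac{\epsilon^2s_1}{s_1-M_{A'}^2+i\epsilon^2M_{A'}\Gamma_0},\qquad \Gamma_0=\frac{\alpha}{3}N_fM_{A'}.
$$

For $\epsilon^2\Gamma_0\ll\delta m\ll M_{A'}$, the average of $|\chi|^2$ over the bin is $\mathcal S_0$. In any selected region the signal-to-background ratio is then $G\mathcal S_0$, with

$$
G=\int d\hat\sigma_c\Big/\int d\hat\sigma_Q .
$$

The DP–QED interference is negligible. Since $|\int\chi\,ds_1|\simeq\pi\epsilon^2M_{A'}^2$, the Cauchy–Schwarz inequality bounds it by a fraction $2\Gamma_0/(M_{A'}\sqrt G)$ of the signal.

With $N$ background events in the bin, a signal of $n_\sigma$ standard deviations corresponds to

$$
\epsilon^2=\frac{\epsilon_0^2}{G},\qquad \epsilon_0^2=\frac{2n_\sigma}{\pi\sqrt N}\,\frac{\Gamma_0\,\delta m}{M_{A'}^2}.\tag{10}
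$$

This is the criterion of Ref. [9].

The interference of $\mathcal M_c$ and $\mathcal M_b$ is odd under $p_1\leftrightarrow p_3$, by charge conjugation. Any selection symmetric under this exchange therefore has $G\le1$. This covers every selection based on the recoil lepton alone, and for such selections Eq. (1) is a true bound. A cut on $\zeta$ is not symmetric.

**Bound on the background near the zero.** Put $\nu_\lambda=c_i+\lambda(1-2wa^2)$. At every physical point with $|\zeta|\le\Delta<1$,

$$
\sqrt{\frac{d\hat\sigma_Q}{d\hat\sigma_c}}\le\Delta+\rho\,\sqrt{\frac{1+\Delta}{1-\Delta}},\tag{11}
$$

where

$$
\rho^2=\frac{\sum_\lambda f_\lambda\left\{2\left[(c_i-\lambda)\mu_j+(c_i+\lambda)\mu_i^2\right]^2+8\mu_i^2\mu_j^{1-\lambda}\right\}}{(1-\mu_j^2)\sum_\lambda f_\lambda\nu_\lambda^2}.\tag{12}
$$

To prove this, we first bound $C$ from below. In row 1, the coefficient of $\lambda'$ has real part $\nu_\lambda|b|\cos\phi$, so this row contributes at least $2\nu_\lambda^2|b|^2\cos^2\phi$. The entries in rows 4 and 5 add up to $-2\mu_j\nu_\lambda$, so their squares contribute at least $2\mu_j^2\nu_\lambda^2$. Hence

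$$
\|C\|_\lambda^2\ge2\nu_\lambda^2\cos^2\phi .\tag{13}
$$

Next we bound $R$ from above, using $UU'=-h_ih_j$, $|b|^2+\mu_j^2=1$ and $a,|c_j|,h_j\le1$. Rows 1, 4 and 5 together give at most

$$
4(c_i-\lambda)^2\mu_j^2+4(c_i+\lambda)^2\mu_i^4+4h_i\mu_i^2\mu_j^2\le4\left[(c_i-\lambda)\mu_j+(c_i+\lambda)\mu_i^2\right]^2 .
$$

For $\lambda=+1$, rows 3 and 6 give at most $16\mu_i^2$. For $\lambda=-1$, rows 2 and 6 give at most $16\mu_i^2\mu_j^2$.

Finally, $|\zeta|\le\Delta$ implies $r/a\le(1+\Delta)/|b|$ and $\cos^2\phi\ge1-\Delta^2$. The triangle inequality applied to Eq. (6) now gives Eq. (11).

For unpolarized beams, Eq. (12) implies

$$
\rho^2\le\frac{2(1+c_i^2)(\mu_j+\mu_i^2)^2+4\mu_i^2(1+\mu_j^2)}{c_i^2(1-\mu_j^2)}.\tag{14}
$$

**Event selection.** We use the window

$$
|\zeta|\le\Delta=0.035,\qquad |c_j|\le\tfrac12,\qquad \mu_i\le0.1 .\tag{15}
$$

It is evaluated event by event and makes no reference to $M_{A'}$. By Eq. (11), $G>100$ whenever $\rho\le0.062$ throughout the window.

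In the window, $h_j\ge3/4$, $a^2\ge0.99$ and $h_i/y=|\zeta-1|^2a^2h_j/|b|^2$. In all cases below $4m^2/s_1<0.166$, so that $h_j/|b|^2\le1/v^2$. It follows that

$$
0.69\,y\le h_i\le1.29\,y .\tag{16}
$$

*Case 1: $\gamma\mu^-\to e^+e^-\mu^-$, unpolarized, $s\ge30$ GeV$^2$, $30\le M_{A'}\le980$ MeV.*

Here $x_1<0.0321$. If $y\le11$, then $x<0.386$ and $h_i>16$, which contradicts Eq. (16). Thus $y>11$, $w>11/12$ and $c_i^2>8.59$. Equation (3) gives $\mu_i^2<4.3\times10^{-4}$ and $\mu_j<0.0394$. Equation (14) then gives $\rho<0.062$, so **$G>100$ over the whole mass range**.

Above 520 MeV, $\mu_j<0.0023$ and $\rho<0.015$, so $G>390$.

*Case 2: $\gamma e^-\to\mu^+\mu^-e^-$, $f_+=1$, $\bar s=\frac54s_1$, $M_{A'}\ge520$ MeV.*

The energy is now tuned to the mass under study, and $y=5x/4-1$. If $x\le0.946$, then $h_i>0.241$ while $1.29y<0.236$, which contradicts Eq. (16). Thus $x>0.946$, $y>0.1825$ and $h_i>0.1259$. Equation (3) gives $\mu_i^2<1.7\times10^{-4}$ and $\mu_j^2<0.2203$.

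From $\nu_+\ge2(1-x+x_1)/x$ we obtain

$$
\nu_+\ge1.6,\qquad \frac{c_i-1}{\nu_+}<0.0633,\qquad \frac{c_i+1}{\nu_+}\le1.25 .
$$

Equation (12) gives $\rho^2<0.0030$, so **$G>100$ for muon pairs as well**. The muon mass is not small here, but for $\lambda=+1$ its leading effect is multiplied by $c_i-1$.

Incomplete polarization adds at most $3.13\,(f_-/f_+)\,\mu_j^2/(1-\mu_j^2)$ to $\rho^2$. For $f_-=0.05$ this leaves $G>14$ at 520 MeV and $G>40$ at 980 MeV. With unpolarized electrons at $s\ge30$ GeV$^2$, the argument of Case 1 gives $G>1.3$ and $G>5$ at these two masses.

The window is not empty. At fixed $c_j$, the product $r|b|$ decreases continuously from $\infty$ to $0$ as $x$ runs from $x_1$ to 1. Where $0.97\le r|b|\le1$, Eq. (16) holds, and so do the bounds on $\mu_i$ just derived. These points are therefore physical and have $a>0.999$. Hence $r|b|-a$ changes sign among them, and $\zeta=0$ is reached at $\phi=\pi$.

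**Table II.** Sensitivity for $N=10^4$, $n_\sigma=2$ and $\delta m=1$ MeV, the conditions of Ref. [9]. The last row uses $G=100$. It holds in Case 1 at all masses and in Case 2 at 520 and 980 MeV.

| $M_{A'}$ (MeV) | 30 | 100 | 400 | 520 | 980 |
|---|---|---|---|---|---|
| $N_f$ | 1 | 1 | 1.97 | 1.99 | 2.00 |
| Best charge-symmetric value, $\epsilon_0^2$ | $1.0\times10^{-6}$ | $3.1\times10^{-7}$ | $1.5\times10^{-7}$ | $1.2\times10^{-7}$ | $6.3\times10^{-8}$ |
| Window (15) | $1.0\times10^{-8}$ | $3.1\times10^{-9}$ | $1.5\times10^{-9}$ | $1.2\times10^{-9}$ | $6.3\times10^{-10}$ |

As in Ref. [9], $N_f$ counts leptonic decays only. Hadronic decays rescale both rows by the same factor.

For 520–980 MeV, $\epsilon_0^2$ reproduces the values quoted in Ref. [9]. For 30–400 MeV, that paper quotes $10^{-7}$, which lies below what Eq. (10) allows for $G\le1$. The window improves even on this quoted value, by a factor of about ten or more.

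**Required luminosity.** Near the zero, and for $\mu_i\ll1$, we have $|\partial\ln r/\partial x|=D/2$ with

$$
D=\frac1{1-x}+\frac2x+\frac1{x-x_1}.
$$

Equation (7) then gives

$$
d\hat\sigma_c=\frac{\Lambda}{\pi}\,d^2\zeta,\qquad \Lambda=\frac34\int dc_j\,\frac{\|C\|^2}{h_iD}\bigg|_{\zeta=0}.\tag{17}
$$

To leading order in $\Delta$, the integrated luminosity needed is

$$
\mathcal L=\frac{NG}{\sigma_1\Lambda\Delta^2},\qquad \sigma_1=\frac{4\alpha^3\,\delta m}{3\bar sM_{A'}}.
$$

At the same order, averaging the square of Eq. (6) over the disc gives $1/G\lesssim\Delta^2/2+\rho^2$. In practice $\Delta\simeq0.11$ is therefore enough for $G=100$.

In Case 2 at 520 MeV, $\sigma_1=1.15\times10^{-36}$ cm$^2$, and Eq. (13) gives $\Lambda>0.32$. Then $\mathcal L\approx2\times10^{44}$ cm$^{-2}$ suffices. Case 1 at $s=30$ GeV$^2$ and 980 MeV needs about $10^{47}$ cm$^{-2}$.

These values are far above the $10^{36}$–$10^{41}$ cm$^{-2}$ considered in Ref. [9]. The factor 100 in Table II is thus not a gain at equal luminosity when the errors are purely statistical.

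It does apply when the search is limited by knowledge of the background. For a relative background uncertainty $\beta$, one replaces $1/\sqrt N$ by $\sqrt{1/N+\beta^2}$ in Eq. (10). If $\beta=1\%$, no charge-symmetric analysis can go below the row $\epsilon_0^2$ of Table II, at any luminosity. With the same $\beta$ and $10^4$ events, the window goes 70 times lower.

**Sensitivity at equal luminosity.** With statistical errors only, one should keep all events and weight them by $d\hat\sigma_c/d\hat\sigma_Q$ [12]. Table I gives this optimal weight in closed form. The squared significance is $\mathcal S_0^2\,\mathcal L\,\sigma_1\Sigma$, with

$$
\Sigma=\int\frac{(d\hat\sigma_c)^2}{d\hat\sigma_Q}.
$$

For any charge-symmetric weight, the Cauchy–Schwarz inequality bounds the corresponding quantity by $\hat\sigma_c$. This ceiling is the value that would be reached if the Borsellino diagrams did not exist.

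Consider unpolarized beams and $s\to\infty$ at fixed $x_1$. Put $m_>=\max(M,m)$ and $P=x_1^2+(1-x_1)^2$. Equation (8) gives $\hat\sigma_c\simeq P\ln(s/M^2)$. We claim that

$$
\Sigma\ge[1-o(1)]\left[P\ln\frac{s}{M^2}+\Lambda\ln\frac{s}{m_>^2}\right],\tag{18}
$$

where $\Lambda$ is given by Eq. (17) with $\|C\|^2=F$ and $-1<c_j<1$.

To show this, fix $c_0<1$ and a large constant $K$. Keep $|c_j|\le c_0$ and consider two disjoint regions.

The first is $KM^2/s<1-x<1/K$. Here $\mu_i^2$ and $r^2$ are $O(1/K)$, so the weight is $1+O(K^{-1/2})$. Also $\|C\|^2\to2P(1+c_j^2)$ and $h_i\to4(1-x)$. Integrating Eq. (7) gives the first term of Eq. (18).

The second is $Km_>/\sqrt s<|\zeta|<1/K$, around $r=1$. Here $\rho=O(m_>/\sqrt s)$, so by Eq. (11) the weight is at least $|\zeta|^{-2}[1-O(1/K)]$. Integrating it with Eq. (17) gives the second term.

Taking $s\to\infty$, then $K\to\infty$ and $c_0\to1$, proves the claim.

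The zero thus contributes at the same logarithmic order as the entire Compton-type cross section. For $\gamma\mu^-\to e^+e^-\mu^-$, it raises the effective luminosity above the ceiling by at least the factor $1+\Lambda/P$.

For $x_1\to1$, one has $F\to2(1+c_j^2)$ and $h_iD\to5-c_j^2$. Then

$$
\Lambda=\frac{9}{\sqrt5}\ln\frac{\sqrt5+1}{\sqrt5-1}-3=0.874,\qquad 1+\frac{\Lambda}{P}=1.87 .
$$

For $x_1=1/2$, the even part of $F/(h_iD)$ equals 0.272, 0.276, 0.289, 0.330 and 0.500 at $|c_j|=0,\frac14,\frac12,\frac34,1$. Simpson's rule gives $\Lambda\approx0.47$, and the factor is about 1.9. For small $x_1$, $\Lambda$ falls as $x_1^{1/3}$ and this gain fades. Equation (18) is asymptotic, and its nonlogarithmic terms have not been evaluated.

**Corrections.** Higher orders matter more near a zero than elsewhere, and we have not calculated them in full. The following remarks are estimates.

- Vacuum polarization rescales $r$, which only moves the zero. It also gives $\mathcal M_b$ and $\mathcal M_c$ a relative phase $\psi\simeq\alpha N_f/3$. By the triangle inequality, this raises $G^{-1/2}$ by at most $\psi(1+G^{-1/2})$. In Case 1 above 520 MeV, $G>100$ then survives for $N_f\le19$.
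- Soft photon emission factorizes and preserves the zero. Hard emission must be vetoed by four-momentum balance.
- A nonfactorizable amplitude correction of relative size $\eta$ raises $G^{-1/2}$ by at most $\eta$.
- The method needs the momenta and charges of the produced leptons. An error $\Delta'$ in measuring $\zeta$ replaces $\Delta$ by $\Delta+\Delta'$ in Eq. (11).

Table II gives projected sensitivities, not exclusions. For comparison, the BaBar limits [2] lie at $\epsilon\sim10^{-4}$–$10^{-3}$, while the window corresponds to $\epsilon\approx3\times10^{-5}$ above 520 MeV.

## IV. Conclusion

The virtual-photon background to a prompt DP signal in $\gamma+\ell_i\to\ell_j^+\ell_j^-+\ell_i$ is not irreducible. The Borsellino diagrams, which earlier analyses sought to remove, can be used to cancel it. The bound of Ref. [8] holds for charge-symmetric selections but fails near the surface $\zeta=0$.

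The identity (6) and the inequality (11) quantify the cancellation for arbitrary lepton masses. Under the statistical conditions of Ref. [9], they improve the lowest-order sensitivity to $\epsilon^2$ by two orders of magnitude, at a large cost in luminosity. At equal luminosity, Eq. (18) gives a smaller gain, which nevertheless exceeds what any charge-symmetric analysis can achieve at leading logarithmic order.

By crossing, the massless factorization (9) also applies to $e^+e^-\to\mu^+\mu^-\gamma$, so the variable (5) could be tried on existing collider data. A realistic assessment in either channel requires the full radiative corrections and a detector study.

## Appendix

We use light-front spinors [17], together with the fact that photon absorption on an external leg acts as a Lorentz transformation of its spinor [18]. Let $p^+=p^0+p^3$, so that $k^+=0$ and $kp\propto p^+$. With $n=1,2$, choose

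$$
\gamma^0=\begin{pmatrix}0&\sigma^3\\ \sigma^3&0\end{pmatrix},\quad
\gamma^0\gamma^n=\begin{pmatrix}0&\sigma^n\\ \sigma^n&0\end{pmatrix},\quad
\gamma^0\gamma^3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$

The solutions of the Dirac equation are

$$
u(p)=\sqrt{|p^+|}\begin{pmatrix}\xi\\ \Pi\,\xi/p^+\end{pmatrix},\qquad \Pi=\boldsymbol\sigma\cdot\mathbf p+m_\ell\,\sigma^3,
$$

where $\mathbf p$ is the transverse momentum and $\xi$ is a two-component spinor. The antilepton is described by $u(-p_3)$. As matrices in $\xi$,

$$
\bar u'\gamma^+u=2\sqrt{|p^+p'^+|},\qquad
\bar u'\gamma^nu=\sqrt{|p^+p'^+|}\left(\frac{\Pi'\sigma^n}{p'^+}+\frac{\sigma^n\Pi}{p^+}\right).
$$

Define

$$
S_i=\begin{pmatrix}\mu_i&a\\a&-\mu_i\end{pmatrix},\quad
S_j=\begin{pmatrix}\mu_j&b^*\\b&-\mu_j\end{pmatrix},\quad
V^n(X)=\frac{c+1}{2}X\sigma^n+\frac{c-1}{2}\sigma^nX ,
$$

with $c=c_i$ or $c_j$ according to the line. The currents $J_i=\bar u(p_2)\gamma u(p)$ and $J_j=\bar u(p_1)\gamma u(-p_3)$ have components

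$$
\frac{kJ_i}{kq}=\frac{2E_i}{\sqrt\tau},\quad J_i^n=\sqrt\tau\,V_i^n(S_i),\qquad
\frac{kJ_j}{kq}=\frac{2E_j}{\sqrt{s_1}},\quad J_j^n=\sqrt{s_1}\,V_j^n(S_j).
$$

For a transverse polarization vector $e$, the explicit spinors give

$$
\frac{(\hat p+\hat k+m_\ell)\,\hat e}{2kp}\,u(p)=\left(\frac{ep}{kp}-\mathbf e\cdot\partial_{\mathbf p}\right)u(p),
$$

where the derivative is taken at fixed $p^+$. On an outgoing leg the term $ep/kp$ changes sign. Adding the two diagrams on each line, we find the currents with the photon absorbed:

$$
J_i'=\left(\frac{2w\,\mathbf e\cdot\mathbf p_\perp}{E_i^2}-\mathbf e\cdot\partial_{\mathbf p_\perp}\right)J_i,\qquad
J_j'=\left(\frac{2\bar w\,\mathbf e\cdot\mathbf l}{E_j^2}-\mathbf e\cdot\partial_{\mathbf l}\right)J_j .
$$

Without the coupling constants, $\mathcal M_c=J_i'\cdot J_j/s_1$ and $\mathcal M_b=-J_i\cdot J_j'/\tau$.

In each product both currents are orthogonal to the exchanged momentum $Q$, which is $q$ or $q-k$ and has no transverse part. For two such currents,

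$$
J\cdot J'=-\sum_nJ^nJ'^n-\frac{Q^2(kJ)(kJ')}{(kq)^2}.
$$

Take $\mathbf e=(1,i)/\sqrt2$ and write $\sigma^+=\sigma^1+i\sigma^2$ and $T(X,Y)=\sum_nV_i^n(X)\otimes V_j^n(Y)$. Then

$$
\mathcal M_c=-\sqrt{\frac{2}{s_1h_i}}\;C,\qquad \mathcal M_b=-\sqrt{\frac{2}{s_1h_i}}\;rB,
$$

$$
C=T(2waS_i-\sigma^+,\,S_j)+ga,\qquad B=-T(S_i,\,2\bar wbS_j-\sigma^+)+gb .
$$

The terms $ga$ and $gb$ multiply the unit matrix.

To read off the components, let $X=\begin{pmatrix}X_3&X_-\\X_+&-X_3\end{pmatrix}$ and $V^\pm=V^1\pm iV^2$. Then

$$
V^+(X)=\begin{pmatrix}(c-1)X_+&2X_3\\0&(c+1)X_+\end{pmatrix},\qquad
V^-(X)=\begin{pmatrix}(c+1)X_-&0\\-2X_3&(c-1)X_-\end{pmatrix},
$$

and $T=\frac12(V_i^+\otimes V_j^-+V_i^-\otimes V_j^+)$. The two composite arguments have components

$$
(X_+,X_-,X_3)=(2wa^2,\ 2wa^2-2,\ 2wa\mu_i),
$$

$$
(Y_+,Y_-,Y_3)=(2\bar wb^2,\ 2\bar w|b|^2-2,\ 2\bar wb\mu_j).
$$

Substitution gives Table I, with the column index on line $i$ equal to $\lambda$.

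By parity, the opposite photon helicity corresponds to reversing the spins and the sign of $\phi$. The entries of Table I are polynomials in $b$ and $b^*$ with real coefficients, so their moduli are even in $\phi$. The cross section therefore depends on the initial spins only through $\lambda$.
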